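# Kernel query lower bounds by resampling one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Woodruff and Yasuda proved that $(1+\varepsilon)$-approximate kernel $k$-means needs $\Omega(nk/\varepsilon)$ kernel evaluations, and that kernel ridge regression needs $\Omega(nd_{\rm eff}/\varepsilon)$. We give short, self-contained proofs of both theorems, on the same hard distributions. An algorithm that makes few queries rarely notices when one random data point is resampled. An accurate output, however, fits that point noticeably better than it fits the replacement. For each problem, checking this takes one second-moment estimate.

## 1. Introduction

### The problems

A randomized algorithm adaptively reads entries of the Gram matrix $K_{ij}=\langle x_i,x_j\rangle$ of $n$ unknown points. All other parameters are known to it. Let $Q$ be the number of entries it reads.

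**Kernel $k$-means.** For a partition $\mathcal C$ of $[n]$ into at most $k$ clusters, with cluster means $\mu_C$, put
$$
\operatorname{cost}_x(\mathcal C)=\sum_{C\in\mathcal C}\sum_{i\in C}\|x_i-\mu_C\|^2
=\sum_{C\in\mathcal C}\frac1{2|C|}\sum_{i,j\in C}\|x_i-x_j\|^2. \tag{1}
$$
The algorithm *succeeds* if it outputs a partition of cost at most $(1+\varepsilon)\mathrm{OPT}$, where OPT is the minimum cost.

**Kernel ridge regression.** Given $z\in\mathbb R^n$ and $\lambda>0$, let $\alpha=(K+\lambda I)^{-1}z$. The algorithm *succeeds* if it outputs $\hat\alpha$ with $\|\hat\alpha-\alpha\|\le\varepsilon\|\alpha\|$. The effective dimension is $d_{\rm eff}=\operatorname{tr}\big(K(K+\lambda I)^{-1}\big)$.

### Previous results

Musco and Musco [MM] solve these problems with $O(\frac{nk}{\varepsilon}\log\frac k\varepsilon)$ and $O(\frac{nd_{\rm eff}}{\varepsilon}\log\frac{d_{\rm eff}}\varepsilon)$ queries. Fernández, Woodruff and Yasuda [FWY] proved the lower bounds $\Omega(nk/\varepsilon)$ and $\Omega(nd_{\rm eff}/\varepsilon)$. The second settled a variant of a question of El Alaoui and Mahoney [AM]. We know of no other proof of either bound. Related lower bounds concern different outputs: additive approximation of the objective [CMS], low-rank approximation [MW], and regression coresets [BCW].

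The clustering proof in [FWY] bounds the cost of a cluster of each size by exchange arguments, and then optimizes over all cluster sizes. It converts the result into a statement about sampling neighbors, reduces through two labeling problems, and ends with hypothesis tests. The regression proof uses a separate hypothesis-testing reduction.

### Results

We use the two hard distributions of [FWY].

- **The distribution $\nu_{k,t}$.** Split the coordinates of $\mathbb R^{kt}$ into $k$ blocks of size $t$. Choose a uniform block and a uniform pair $u\ne v$ in it. Return $(e_u+e_v)/\sqrt2$.
- **The distribution $\nu_J$**, for $J$ a positive multiple of 4. Return a standard basis vector. There are $J/2$ *light* vectors, each of probability $1/J$, and $J/4$ *heavy* vectors, each of probability $2/J$.

In the two theorems, probabilities and expectations are over both the input and the algorithm's coins.

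**Theorem 1 (clustering).** *Let $k,t\ge2$, $n\ge400kt^2$ and $\varepsilon(t-2)\le1/10$. If a kernel $k$-means algorithm succeeds with probability at least $2/3$ on $n$ independent samples from $\nu_{k,t}$, then*
$$\mathbb E\,Q\ge nkt/400.$$

**Theorem 2 (regression).** *Let $n\ge10^4J$, $0<d\le J/2$ and $\varepsilon\le d/(30J)$. Put $z=\mathbf 1$ and $\lambda=n/d$. If a kernel ridge regression algorithm succeeds with probability at least $2/3$ on $n$ independent samples from $\nu_J$, then*
$$\mathbb E\,Q\ge nJ/160.$$
*Moreover, $d_{\rm eff}\le d$ always, and $d_{\rm eff}\ge d/4$ with probability at least $1-3\sqrt{J/n}$.*

**Corollary 3.** *Consider an algorithm that succeeds with probability at least $2/3$ on every input.*

*(a) For kernel $k$-means, let $k\ge2$, $0<\varepsilon\le1$ and $n\ge1800k/\varepsilon^2$. On some input, the expected number of queries is at least $nk/(4000\varepsilon)$.*

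*(b) For kernel ridge regression, let $d\ge1$, $0<\varepsilon\le1/120$ and $n\ge400d/\varepsilon$. On some input with $d_{\rm eff}\le d$, the expected number of queries is at least $nd/(9600\varepsilon)$.*

*Proof.* For (a), apply Theorem 1 with $t=2+\lfloor1/(10\varepsilon)\rfloor$, which satisfies $0.1/\varepsilon\le t\le2.1/\varepsilon$. For (b), apply Theorem 2 with $J=4\lfloor d/(120\varepsilon)\rfloor$, which satisfies $2d\le d/(60\varepsilon)\le J\le d/(30\varepsilon)$. ∎

### What is new

The main contribution is the proof, given in full in Sections 2–4. One coupling lemma replaces all the intermediate problems and hypothesis tests. One linear change of variables replaces the exchange arguments and the optimization over cluster sizes.

The theorems contain the two main lower bounds of [FWY], including their distributional forms.

- For clustering, [FWY, §4] proves the bound on $\nu_{k,t}$ for accuracy $1/(40t)$ and $k\binom t2=o(n)$, and then rescales $\varepsilon$. Its argument assumes $k\ge2^{12}$ and $t$ large. Theorem 1 covers all $k,t\ge2$. (For $k=1$ no queries are needed.)
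- For regression, [FWY, §3] proves the bound on $\nu_J$ for accuracy $d/(100J)$, with $d<J/2$ and $J^2=O(n)$. Theorem 2 needs only $J\le n/10^4$, so its bound reaches $\Omega(n^2)$.

We do not revisit their algorithm for Gaussian mixtures or their side result on estimating the optimal cost.

## 2. The resampling lemma

Let $\nu$ be a finitely supported distribution on unit vectors such that
$$\Pr_{x\sim\nu}[\langle x,v\rangle\ne0]\le p\qquad\text{for every $v$ in the support of $\nu$.}$$
Independently draw $X=(x_1,\dots,x_n)\sim\nu^n$, a uniform index $i\in[n]$, and $x_i'\sim\nu$. Let $X'$ be $X$ with $x_i$ replaced by $x_i'$.

**Lemma 4.** *Suppose an algorithm run on $X$ makes $Q$ queries and outputs $A$. For every score function $f$ with values in $[0,1]$,*
$$\mathbb E f(A,X,i)-\mathbb E f(A,X',i)\le\frac{4p}{n}\,\mathbb E\,Q .$$

*Proof.* Run the algorithm on $X'$ with the same coins, and call the output $A'$. If $A\ne A'$, there is a first query that receives different answers. Both runs make this query. It is off the diagonal and involves $i$, and at least one of its two answers is nonzero. So one of the following events occurs:

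- $H$: the run on $X$ queries a pair $\{i,j\}$, $j\ne i$, with $\langle x_i',x_j\rangle\ne0$;
- $H'$: the run on $X'$ queries a pair $\{i,j\}$, $j\ne i$, with $\langle x_i,x_j\rangle\ne0$.

Exchanging $x_i$ and $x_i'$ shows that $\Pr[H']=\Pr[H]$.

Now fix $X$ and the coins. This fixes every query of the run on $X$, while $i$ and $x_i'$ remain random. Each queried pair of distinct indices contains $i$ with probability $2/n$. Given that it does, $x_i'$ is non-orthogonal to the other point with probability at most $p$. A union bound gives $\Pr[H]\le 2p\,\mathbb EQ/n$, and hence $\Pr[A\ne A']\le4p\,\mathbb EQ/n$.

Finally, $(A,X,i)$ and $(A',X',i)$ have the same distribution, so
$$\mathbb Ef(A,X,i)=\mathbb Ef(A',X',i)\le\mathbb Ef(A,X',i)+\Pr[A\ne A'].\qquad∎$$

Charging a distinguishing query to the run in which it was unlikely to distinguish is the idea behind Aaronson's relational adversary method [Aar]. A related principle, that few queries imply low average sensitivity, appears in [VY]. The reductions of [FWY] also single out a random data point.

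## 3. Clustering: proof of Theorem 1

A sample from $\nu_{k,t}$ uses any given coordinate with probability $2/(kt)$. So Lemma 4 applies with $p=4/(kt)$.

Let $b_i$ be the block of $x_i$, and let $C(i)$ be the cluster containing $i$. The score is the fraction of that cluster lying in the same block as point $i$:
$$f(\mathcal C,X,i)=\frac{|\{j\in C(i):b_j=b_i\}|}{|C(i)|}.$$
Write $\bar f=\frac1n\sum_i f(\mathcal C,X,i)$.

**The resampled point scores low.** Let $\mathcal C$ be the output on $X$. The block of $x_i'$ is uniform and independent of $(\mathcal C,X,i)$, so each $j\ne i$ matches it with probability $1/k$. The term $j=i$ contributes $1/|C(i)|$, and $\sum_i1/|C(i)|\le k$. Therefore
$$\mathbb Ef(\mathcal C,X',i)\le\frac1k+\frac kn\le0.51. \tag{2}$$

**The original point scores high.** Let $c_b$ be $\sqrt2/t$ times the indicator vector of block $b$. These vectors are orthogonal and have squared norm $2/t$. The projection of $x_i$ onto their span $V$ is $c_{b_i}$. Using them as centers gives
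$$\mathrm{OPT}\le\sum_i\|x_i-c_{b_i}\|^2=n(1-2/t). \tag{3}$$

The matrix $\mathbb E\,x_1x_1^\top$ is block diagonal. Its diagonal entries are $\frac1{kt}$, and its other entries within a block are $\frac1{kt(t-1)}$. So it acts as the scalar $\frac2{kt}$ on $V$, and as a scalar at most $\frac1{kt}$ on $V^\perp$. We remove the larger eigenvalue by shrinking $V$ by a factor of $\sqrt2$. Put
$$y_i=(x_i-c_{b_i})+c_{b_i}/\sqrt2 .$$
Then
$$
\Sigma:=\mathbb E\,y_1y_1^\top\preceq\frac{I}{kt},\qquad
\|y_i\|^2=1-\frac1t,\qquad
\|x_i-x_j\|^2=\|y_i-y_j\|^2+\frac2t\,\mathbf 1[b_i\ne b_j].
$$
Substituting the last identity into (1) gives, for every clustering,
$$\operatorname{cost}_x(\mathcal C)=\operatorname{cost}_y(\mathcal C)+\frac nt\,(1-\bar f). \tag{4}$$

We bound $\operatorname{cost}_y$ by the standard subspace relaxation of $k$-means [DFKVV]. Let $\Delta=\sum_i(y_iy_i^\top-\Sigma)$. Let $R$ be the orthogonal projection onto the span of the cluster means of the $y_i$, which has rank at most $k$. Each $y_i$ is at least as far from its cluster mean as from this span. Hence, for every clustering,
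$$
\begin{aligned}
\operatorname{cost}_y(\mathcal C)&\ge\sum_i\big(\|y_i\|^2-\|Ry_i\|^2\big)\\
&=n(1-1/t)-n\operatorname{tr}(R\Sigma)-\operatorname{tr}(R\Delta)\\
&\ge n(1-2/t)-\sqrt k\,\|\Delta\|_F .
\end{aligned}\tag{5}
$$
The last step uses $\operatorname{tr}(R\Sigma)\le1/t$, Cauchy–Schwarz, and $\|R\|_F\le\sqrt k$.

When the algorithm succeeds, (3)–(5) give
$$1-\bar f\le\varepsilon(t-2)+Z\le0.1+Z,\qquad\text{where } Z=\frac{t\sqrt k}{n}\|\Delta\|_F .$$
The summands of $\Delta$ are independent and centered, so $\mathbb E\|\Delta\|_F^2\le n\,\mathbb E\|y_1\|^4\le n$. Thus $\mathbb EZ\le t\sqrt{k/n}\le0.05$. Since $\bar f\ge0$, the inequality $\bar f\ge0.9\cdot\mathbf 1[\text{success}]-Z$ always holds. Therefore
$$\mathbb Ef(\mathcal C,X,i)=\mathbb E\bar f\ge0.9\cdot\tfrac23-0.05=0.55. \tag{6}$$

By (2), (6) and Lemma 4, we have $0.04\le16\,\mathbb EQ/(nkt)$. That is, $\mathbb EQ\ge nkt/400$. ∎

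## 4. Regression: proof of Theorem 2

Lemma 4 applies to $\nu_J$ with $p=2/J$. Put $s=n/J$. The hypotheses become
$$s\ge10^4,\qquad s\le\lambda/2,\qquad\varepsilon\le s/(30\lambda).$$

Let $N_i=|\{j:x_j=x_i\}|$. As observed in [FWY],
$$\alpha_i=\frac1{\lambda+N_i}.$$
Indeed, for this vector, row $i$ of $(K+\lambda I)\alpha$ equals $(N_i+\lambda)\alpha_i=1$.

Let $h_i=1$ if $x_i$ is light and $h_i=2$ if it is heavy. Define
$$\beta_h=\frac1{\lambda+hs},\qquad g=\frac s{3\lambda^2}.$$
Since $s\le\lambda/2$, we have $\beta_1-\beta_2=\frac{s}{(\lambda+s)(\lambda+2s)}\ge g$. The score is
$$f(\hat\alpha,X,i)=\max\big\{0,\;1-|\hat\alpha_i-\beta_{h_i}|/g\big\}.$$
Again write $\bar f$ for its average over $i$.

**The resampled point scores low.** For any value of $\hat\alpha_i$, the scores for $h_i=1$ and $h_i=2$ sum to at most 1, by the triangle inequality. The point $x_i'$ is light or heavy with equal probability, independently of $(\hat\alpha,i)$. Therefore
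$$\mathbb Ef(\hat\alpha,X',i)\le0.5. \tag{7}$$

**The original point scores high.** Since $\|\alpha\|\le\sqrt n/\lambda$, success implies
$$\frac1n\sum_i|\hat\alpha_i-\alpha_i|\le\frac{\|\hat\alpha-\alpha\|}{\sqrt n}\le\frac\varepsilon\lambda\le\frac g{10}.$$
So we always have
$$\bar f\ge0.9\cdot\mathbf 1[\text{success}]-Z,\qquad\text{where } Z=\frac1{ng}\sum_i|\alpha_i-\beta_{h_i}|.$$

Given $x_i$, the count $N_i$ has distribution $1+\mathrm{Bin}(n-1,h_i/J)$. Its mean is within 1 of $h_is$, and its variance is at most $2s$. Hence $\mathbb E|N_i-h_is|\le\sqrt{2s+1}\le1.5\sqrt s$. Since $|\alpha_i-\beta_{h_i}|\le|N_i-h_is|/\lambda^2$, we get $\mathbb EZ\le4.5/\sqrt s\le0.045$. Therefore
$$\mathbb Ef(\hat\alpha,X,i)\ge0.9\cdot\tfrac23-0.045=0.555. \tag{8}$$

By (7), (8) and Lemma 4, we have $0.05\le8\,\mathbb EQ/(nJ)$. That is, $\mathbb EQ\ge nJ/160$.

**The effective dimension.** The nonzero eigenvalues of $K$ are the multiplicities $n_a$ of the basis vectors that occur in $X$. So
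$$d_{\rm eff}=\sum_a\frac{n_a}{n_a+\lambda}=\sum_i\alpha_i\le\frac n\lambda=d.$$
Since $\beta_h\ge1/(2\lambda)$ and $ng\le d/6$, we also have $d_{\rm eff}\ge d/2-dZ/6$. By Markov's inequality,
$$\Pr[d_{\rm eff}<d/4]\le\Pr[Z>3/2]\le3/\sqrt s.\qquad∎$$

## 5. Two complements

Neither of these is needed for the results above.

### Other kernels

The regression bound is extended in [FWY] to kernels that take a value $c_1$ on equal basis vectors and a value $c_0<c_1$ on distinct ones. Gaussian and polynomial kernels are examples. If the constants do not depend on the dimension, positive semidefiniteness forces $c_0\ge0$. For $c_1>c_0\ge0$ and $d\ge1$, our proof gives the same bound $nJ/160$, with regularizer $(c_1-c_0)\lambda$.

Divide the kernel and the regularizer by $c_1-c_0$. The kernel matrix becomes $K+c\mathbf 1\mathbf 1^\top$ with $c\ge0$, and querying it is equivalent to querying $K$. Put $D=\sum_j\alpha_j=\sum_an_a/(n_a+\lambda)$. By eigenvalue interlacing, the new effective dimension lies in $[D,D+1]$. By substitution, the new solution is $\alpha/(1+cD)$. So $\hat\alpha$ succeeds for the new kernel exactly when $(1+cD)\hat\alpha$ succeeds for $K$.

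Let $D_i$ be the value of $D$ with point $i$ deleted. In the score, replace $\hat\alpha_i$ by $(1+cD_i)\hat\alpha_i$. Since $D_i$ does not depend on $x_i$, (7) still holds. Also $0\le D-D_i\le1/\lambda$ and $D\ge n/(n+\lambda)\ge1/2$. Hence $(1+cD_i)/(1+cD)\in[1-2/\lambda,\,1]$, and
$$|(1+cD_i)\hat\alpha_i-\alpha_i|\le|(1+cD)\hat\alpha_i-\alpha_i|+2/\lambda^2 .$$
This lowers (8) by at most $2/(\lambda^2g)=6/s<0.005$, so the gap of $0.05$ remains.

### The accuracy must be rescaled

The clustering theorem of [FWY] writes $\varepsilon$ both for the accuracy and for $1/t$, and its proof ends by rescaling one of them by a constant. That constant cannot be dropped: accuracy exactly $1/t$ can be easy on $\nu_{k,t}$.

Take $k=2$, fix a large $t$, and let $n\to\infty$. Read the first row of $K$. Output the set $C$ of points non-orthogonal to $x_1$, together with its complement. Then
$$|C|/n\to\frac{2t-3}{t(t-1)}\quad\text{in probability},\qquad \|\mu_C\|\ge\langle\mu_C,x_1\rangle\ge\tfrac12 .$$
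The other cluster mean has $2t$ coordinates summing to $\sqrt2$, so its squared norm is at least $1/t$. Thus, with probability tending to 1, the cost is at most
$$n-\frac{|C|}4-\frac{n-|C|}t=n\Big(1-\frac3{2t}+O(t^{-2})\Big).$$
By (4) and (5), $\mathrm{OPT}\ge n(1-2/t)-o(n)$ with probability tending to 1. So $n$ queries achieve the ratio $1+\frac1{2t}+O(t^{-2})<1+\frac1t$.
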